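\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\nil{{\mathrm{Nil}}}
\def\sol{{\mathrm{Sol}}}
\def\SL{\widetilde{SL}_2}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{The spinor energy of closed surfaces in $\SL$ and $\sol$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Berdinsky and Taimanov \cite{BT1} constructed the Weierstrass representation of surfaces in the groups $\nil$, $\SL$, and $\sol$. The potentials $U$ and $V$ of the Dirac operator of this representation define the spinor energy
$$
E(M)=\int_M UV\,\frac{i\,dz\wedge d\bar z}{2}
$$
of a closed surface $M$. In $\R^3$ it is a quarter of the Willmore functional, so $E\ge\pi$ there. For $\nil$ and $\SL$ it was shown in \cite{BT1} that $E$ is real, and $E$ was expressed in geometric terms. Two questions were left open: whether $E$ is bounded from below, and whether it is real in $\sol$.

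In this paper we answer these questions for $\SL$ and $\sol$.

On $\SL$ we consider the whole family of metrics which fibre over the hyperbolic plane of curvature $-1$ with constant bundle curvature $\tau>0$. We denote these spaces by $G_\tau$. The metric of \cite{BT1} corresponds to $\tau=1$. The answer changes at the value $\tau_0=0.393\ldots$ given by
$$
4\tau_0^2=\frac{\sqrt5-1}{2}.
$$
We prove the following.

1) If $\tau\le\tau_0$, then $E(M)>\pi$ for every closed surface in $G_\tau$, and $\pi$ is the best constant. A surface with a point of multiplicity $k$ has $E(M)>k\pi$ (Theorem \ref{th-ly}).

2) If $\tau>\tau_0$, then $E$ is not bounded from below. For every large $g$ there is an embedded surface of genus $g$ with $E\le-cg$, where $c=c(\tau)>0$ (Theorem \ref{th-neg}).

3) If $\tau\le1$, then $E$ is bounded from below in each genus $g$:
$$
E(M)\ge\vartheta\pi(1-g)+c'\Area(M),\qquad \vartheta=0.698\ldots,\quad c'>0 .
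$$
For $\tau\le\sqrt3/2$ all spheres satisfy the sharp inequality $E>\pi$ (Theorem \ref{th-genus}).

4) In $\sol$ the energy takes every complex value in every isotopy class of closed surfaces (Theorem \ref{th-sol}).

Thus for the metric of \cite{BT1} on $\SL$ the energy is positive on spheres and tori, and its infimum in genus $g$ is finite and tends to $-\infty$ at exactly a linear rate. For this metric we do not find the exact infimum over spheres. We only show that it lies between $\vartheta\pi$ and $\pi$.

The problem of lower bounds is discussed again in the surveys \cite[\S5.5]{T1} and \cite[\S5]{T2}. The earlier bounds known to us concern surfaces of revolution. In $\nil$, spheres of revolution have $E\ge\pi$ and tori of revolution have $E>0$ \cite{BT2}. Berdinsky \cite{B} and Berdinsky and Vyatkin \cite{BV} studied a related functional, which in $G_\tau$ is smaller than $4E$. They showed that among spheres of revolution it attains its minimum $4\pi$ on the constant mean curvature spheres. We assume no symmetry.

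The first result is an analog of the Li--Yau inequality \cite{LY}. Its proof follows the scheme of Simon's monotonicity formula \cite{Simon}. That scheme was carried over to space forms in \cite{Chai} and to manifolds with an upper curvature bound in \cite{Scharrer}. The new point is a test function which works up to the critical value $\tau_0$.

The surfaces in the second result are stacks of minimal strips joined by Scherk's doubly periodic surfaces. We borrow this picture from the theory of twist grain boundaries in liquid crystals \cite{KL}. Self-intersections are removed by Scherk's singly periodic surfaces, as in \cite{Kapouleas}, although we need only a rough form of such gluing.

\section{Preliminary facts}

Unless stated otherwise, a surface is smooth, immersed, closed, connected, and oriented. We denote by $N$ its unit normal, by $AX=-\nabla_XN$ the shape operator, by $H=\frac12\mathrm{tr}\,A$ the mean curvature, and by $d\mu$ the area form. Given a positively oriented left invariant orthonormal frame $e_1,e_2,e_3$, we put $n_j=\langle N,e_j\rangle$ and $\nu=n_3$.

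\subsection{The metrics on $\SL$}

For $\tau>0$ put
$$
a=\frac1{4\tau},\qquad b=\tau+a .
$$
The space $G_\tau$ is the group $\SL$ with the left invariant metric having an orthonormal frame such that
$$
[e_1,e_2]=-2\tau e_3,\qquad [e_2,e_3]=2ae_1,\qquad [e_3,e_1]=2ae_2 .
$$
For a left invariant field $Y$ the Levi-Civita connection is
\begin{equation}\label{conn}
\nabla_XY=L(X)\times Y,\qquad L(X)=-\tau X+2b\langle X,e_3\rangle e_3 .
\end{equation}
For $\tau=1$ this is the connection of \cite[\S2.4]{BT1}.

The field $e_3$ is a unit Killing field, and $G_\tau$ is the space ${\mathbb E}(-1,\tau)$ of \cite{Daniel}. In other words, it is $H^2\times\R$ with the metric $ds^2_{H^2}+(dz+\omega)^2$, where $e_3=\partial_z$ and $\omega$ is any primitive of $2\tau$ times the area form of $H^2$. Polar coordinates on $H^2$ give
\begin{equation}\label{polar}
ds^2=dr^2+\sinh^2r\,d\theta^2+\bigl(dz+2\tau(\cosh r-1)d\theta\bigr)^2 .
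\end{equation}
Horocyclic coordinates give $dr^2+e^{2r}dx^2+(dz+2\tau e^rdx)^2$. Substituting $t=\lambda x$ and $y=z/\lambda$, where $\lambda^2=1+4\tau^2=4\tau b$, we obtain
\begin{equation}\label{horo}
ds^2=dr^2+dy^2+(e^rdt+2\tau\,dy)^2,\qquad e_3=\lambda^{-1}\partial_y,\qquad (r,y,t)\in\R^3 .
\end{equation}

The number $\tau_0$ will arise from two different inequalities:
\begin{equation}\label{gold}
\tau\le\tau_0\iff a^2\ge\tau b\iff a^2\ge2\tau^2(1+2\tau^2).
\end{equation}
Indeed, for $x=4\tau^2$ they read $x^2+x-1\le0$ and $(x+1)(x^2+x-1)\le0$.

\subsection{The structure equations}

For a surface in $G_\tau$ write $e_3=T+\nu N$ and $JX=N\times X$. By \eqref{conn} we have $\nabla_Xe_3=\tau e_3\times X$. The tangent and normal parts of this equality are the well-known equations (cf.\ \cite{Daniel})
\begin{equation}\label{struct}
\nabla^M_XT=\nu(AX+\tau JX),\qquad d\nu(X)=\langle\tau JT-AT,X\rangle .
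\end{equation}
In particular,
\begin{equation}\label{div}
\dv T=2H\nu,\qquad \dv JT=-2\tau\nu .
\end{equation}
At a zero of $T$ we have $\nabla^MT=\pm(A+\tau J)\ne0$. Hence the set $\{\nu=\pm1\}$ has measure zero.

\subsection{The Dirac operator and the energy}

We recall the construction of \cite[\S2]{BT1}. In this subsection $z$ is a conformal parameter on the surface, and $e^{2\alpha}dz\,d\bar z$ is the induced metric. Let $\Psi=\sum Z_je_j$ be the $z$-derivative of the immersion, translated to the Lie algebra. The generating spinor $\psi$ is defined by
$$
Z_1=\tfrac i2(\bar\psi_2^2+\psi_1^2),\qquad Z_2=\tfrac12(\bar\psi_2^2-\psi_1^2),\qquad Z_3=\psi_1\bar\psi_2 .
$$
Then
\begin{equation}\label{normal}
|\psi_1|^2=e^\alpha\frac{1-\nu}2,\quad |\psi_2|^2=e^\alpha\frac{1+\nu}2,\quad
n_1+in_2=-2ie^{-\alpha}\bar\psi_1\bar\psi_2 .
\end{equation}
Where $\nu\ne\pm1$, the potentials are determined by the Dirac equation
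$$
\partial\psi_2=-U\psi_1,\qquad \bar\partial\psi_1=V\psi_2 .
$$

\begin{proposition}
For a surface in $G_\tau$ we have
\begin{equation}\label{pot}
U=\frac{e^\alpha}2\bigl(H-ib\nu-ia\bigr),\qquad V=\frac{e^\alpha}2\bigl(H-ib\nu+ia\bigr),
\end{equation}
\begin{equation}\label{energy}
E(M)=\frac14\int_M\bigl(H^2+a^2-b^2\nu^2\bigr)d\mu .
\end{equation}
\end{proposition}

{\sc Proof.} The derivational equations of \cite{BT1} amount to
$$
\bar\partial\Psi+L(\bar\Psi)\times\Psi=\tfrac12e^{2\alpha}H\sum n_je_j .
$$
We have $\psi_1^2=-iZ_1-Z_2$ and $\bar\psi_2^2=-iZ_1+Z_2$. So for a connection of the form \eqref{conn} and a fixed value of $\psi$, the potentials are $\R$-linear functions of $(H,\tau,b)$. The right-hand sides of \eqref{pot}, with $a=b-\tau$, are linear too. By \eqref{normal}, they coincide with the potentials found in \cite{BT1} for $\nil$, where $(\tau,b)=(-\frac12,-\frac12)$, and for $\SL$, where $(\tau,b)=(1,\frac54)$. These two vectors are independent, and \eqref{pot} follows.

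Now $4e^{-2\alpha}UV=H^2+a^2-b^2\nu^2-2ibH\nu$, and the last term integrates to zero by \eqref{div}. The proposition is proved.

\medskip

For $\tau=1$ the sectional curvature along the tangent plane is $\widehat K=1-5\nu^2$, and \eqref{energy} is the formula $E=\frac14\int(H^2+\frac5{16}\widehat K-\frac14)d\mu$ of \cite{BT1}. By the energy of a piece of a surface in $G_\tau$, or in a quotient of $G_\tau$, we always mean the integral \eqref{energy}.

\subsection{Scherk's surfaces}

We need two classical families of connected embedded minimal surfaces in Euclidean space (see, for instance, \cite{Karcher,Kapouleas}). Each surface is periodic along a linear subspace $P$. We denote by $d$ the distance to $P$.

1) Let $P=\{x=0\}$ be a plane, where $x$ is a Cartesian coordinate. Let $\ell,\ell'$ be independent linear forms on $P$ with $|\ell|=|\ell'|$. The doubly periodic surface is
$$
e^{\kappa x}\sin\ell=\sin\ell',\qquad \kappa=|\ell\wedge\ell'|/|\ell| .
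$$
Its model half-planes are the components of $\{\sin\ell=0,\ x>0\}$ and of $\{\sin\ell'=0,\ x<0\}$. For large $d$ the surface consists of graphs over them, given by functions which decay exponentially with all derivatives.

2) Let two planes meet along a line $P$ at any nonzero angle. Their four halves are the model half-planes of a singly periodic surface. For large $d$ it consists of four graphs over them, given by functions which converge exponentially, with all derivatives, to constants.

Let $\Sigma$ be one of these surfaces and let $0<\varepsilon\ll\eta$. In the region $\eta/2\le d\le\eta$ the surface $\varepsilon\Sigma$ consists of graphs over its own model half-planes. We multiply the corresponding functions by a cut-off function of $d$. This gives an embedded surface $\Sigma_{\varepsilon,\eta}\subset\{d\le\eta\}$ with the periods of $\varepsilon\Sigma$. It coincides with $\varepsilon\Sigma$ for $d\le\eta/2$ and with the model half-planes near $d=\eta$.

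\begin{proposition}\label{glue}
Let ${\bf g}$ be a metric near $P$ which is invariant under translations along $P$ and equals the Euclidean metric ${\bf g}_0$ at the points of $P$. There is a constant $C$ such that for all small $\eta$ and all $\varepsilon\le\varepsilon_0(\eta)$ the surface $\Sigma_{\varepsilon,\eta}$ has $|H|\le C$ in the metric ${\bf g}$. Its area is at most $C\eta/\varepsilon$ per unit area of $P$ in the first case, and at most $C\eta$ per unit length of $P$ in the second case.
\end{proposition}

{\sc Proof.} Let $H_0$ and $A_0$ refer to ${\bf g}_0$. For any surface near $P$,
$$
|H-H_0|\le C\bigl(|{\bf g}-{\bf g}_0|\,|A_0|+|\partial{\bf g}|\bigr)\le C'\bigl(d\,|A_0|+1\bigr).
$$
The function $d\,|A_0|$ is scale invariant and is bounded on $\Sigma$. This bounds $H$ for $d\le\eta/2$. On the remaining part, for fixed $\eta$, the graph functions tend to zero in $C^2$ as $\varepsilon\to0$, so $|A_0|\le1$ there for small $\varepsilon$. Finally, the area of $\Sigma\cap\{d\le R\}$ per period is $O(R)$ for $R\ge1$, and the area bounds follow by scaling. The proposition is proved.

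\section{The energy of closed surfaces in Lie groups}

\subsection{The group $\SL$: the case $\tau\le\tau_0$}

Put $\delta=2\tau^2$ and $p=1+\delta$. Then $\delta<\frac12$ and $b^2-a^2=p/2$, and $a^2\ge p\delta$ by \eqref{gold}. Therefore
\begin{equation}\label{W}
a^2-b^2\nu^2\ge W:=\frac p2\bigl(2\delta(1-\nu^2)-\nu^2\bigr).
\end{equation}

In the coordinates \eqref{polar} consider the smooth function
$$
\rho=D-1+B,\qquad D=\cosh^{2p}\frac r2,\qquad B=1-\cos\Bigl(z\sqrt{p/2}\Bigr)\in[0,2].
$$
It is nonnegative. Its zeros are the origin and a periodic sequence of other points of the axis $r=0$. At each zero its Hessian is $p/2$ times the metric. For a unit vector $N$ with $\nu=\langle N,e_3\rangle$ we put
$$
\Phi=\frac2p\left(\Delta\rho-\Hess\rho(N,N)-\frac{|\nabla\rho|^2}\rho+\rho W\right),
$$
where the derivatives are taken in $G_\tau$. On a surface $M$, away from the zeros of $\rho$, we have
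$$
\Delta_M\log\rho=\frac{\Delta\rho-\Hess\rho(N,N)+2H\,\partial_N\rho}{\rho}
-\frac{|\nabla\rho|^2-(\partial_N\rho)^2}{\rho^2}.
$$
Hence
\begin{equation}\label{mono}
H^2+W=\Bigl(H+\frac{\partial_N\rho}\rho\Bigr)^2+\frac{p\,\Phi}{2\rho}-\Delta_M\log\rho .
\end{equation}

\begin{proposition}\label{Phi}
If $r>0$, then $\Phi>0$ for every unit vector $N$.
\end{proposition}

{\sc Proof.} Let $\omega_1=dr$, $\omega_2=\sinh r\,d\theta$, and $\omega_3=dz+2\tau(\cosh r-1)d\theta$. Put $N_j=\omega_j(N)$, so that $N_3=\nu$, and
$$
u=\tanh^2\frac r2,\qquad\sigma=2\tau\sqrt u,\qquad\sigma^2=2\delta u .
$$
Then $dz=\omega_3-\sigma\omega_2$. The Hessian of a function is half the Lie derivative of the metric along its gradient. From $d\omega_2=\coth r\,\omega_1\wedge\omega_2$ and $d\omega_3=2\tau\,\omega_1\wedge\omega_2$ we thus obtain
$$
\Hess r(N,N)=\coth r\,N_2^2+2\tau N_2N_3,\quad
\Hess z(N,N)=\sigma N_1(\sqrt u\,N_2+2\tau N_3).
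$$
Further, $D=(1-u)^{-p}$ and
$$
D'=p\sqrt u\,D,\qquad D'\coth r=\frac p2(1+u)D,\qquad D''=\frac p2(1+u+2\delta u)D,
$$
$$
B'^2=\frac p2B(2-B),\qquad B''=\frac p2(1-B).
$$
Substitution gives
$$
\Phi=m_1N_1^2+(m_1+\sigma^2\rho)N_2^2+m_3N_3^2-2\sigma\rho N_2N_3-2\gamma N_1(\sqrt u\,N_2+2\tau N_3),
$$
where $\gamma=\sigma B'/p$, so that $\gamma^2=\delta uB(2-B)/p$, and
\begin{align*}
m_1&=(1+u)D+(1+\sigma^2)(1-B)+2\delta\rho-\Gamma,\\
m_3&=2(1+pu)D+\sigma^2(1-B)-\rho-\Gamma,\\
\Gamma&=\bigl(2puD^2+(1+\sigma^2)B(2-B)\bigr)/\rho .
\end{align*}

Let $\eta=(1-u)^{-\delta}-1$ and $h=\eta+B$. Then
\begin{equation}\label{h}
\rho=uD+h,\qquad\eta\ge\delta u>0,\qquad h\ge B,\qquad h^2\ge4\delta uB .
\end{equation}
Expanding and using $D-1=uD+\eta$, we find
$$
m_1-m_3=2\delta h-uD,
$$
$$
\rho\,m_3=(D-1)^2+2BuD+2(\eta-\delta u)=uD(\rho+h)+\eta^2+2(\eta-\delta u).
$$
It follows that $\Phi=\Phi_0+\Phi_1+\Phi_2$, where
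\begin{align*}
\Phi_0&=\frac{\eta^2+2(\eta-\delta u)}\rho>0,\\
\Phi_1&=\frac{uDh}\rho(N_1^2+N_2^2)-2\gamma\sqrt u\,N_1N_2,\\
\Phi_2&=2\delta hN_1^2+2\delta(h+u\rho)N_2^2+uD\frac{\rho+h}\rho N_3^2-4\tau\gamma N_1N_3-2\sigma\rho N_2N_3 .
\end{align*}

The form $\Phi_1$ is nonnegative if $|\gamma|\sqrt u\le uDh/\rho$, that is, if
$$
\sqrt{\delta B(2-B)}\,\Bigl(\frac uh+\frac1D\Bigr)\le\sqrt p .
$$
We have $B(2-B)\le\min(2B,1)$ and $1/D\le\sqrt{1-u}$. So, by \eqref{h} and the Cauchy inequality, the left-hand side is at most
$$
\sqrt{u/2}+\sqrt{\delta(1-u)}\le\sqrt{1/2+\delta}<\sqrt p .
$$

In $\Phi_2$ we complete the squares in $N_1$ and $N_2$. The remaining coefficient of $N_3^2$ is
$$
uD\frac{\rho+h}\rho-\frac{u\rho^2}{h+u\rho}-\frac{\gamma^2}h
=\frac{uh}{h+u\rho}\left(D+(1-B)\frac h\rho-\frac{\delta B(2-B)(h+u\rho)}{ph^2}\right).
$$
By \eqref{h}, it is nonnegative provided that
\begin{equation}\label{last}
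D+(1-B)\frac h\rho\ge\frac{2-B}p\Bigl(\delta+\frac\rho4\Bigr).
\end{equation}
If $B\le1$, then the left-hand side of \eqref{last} is at least $D$. Since $\rho\le D$, $D\ge1$, and $\delta<\frac12$, the right-hand side is at most $(2\delta+D/2)/p\le D$. If $B\ge1$, then the left-hand side is at least $D+1-B\ge(2-B)D$. Since $\rho\le2D$, the right-hand side is at most $(2-B)(\delta+D/2)/p\le(2-B)D$. Thus $\Phi_2\ge0$, and the proposition is proved.

\medskip

Suppose that a point of $G_\tau$ has $k\ge1$ preimages in $M$. By homogeneity we may take it for the origin. Then $\rho|_M$ has a finite number $k'\ge k$ of zeros. In normal coordinates $x$ on $M$ at any of them, $\rho=\frac p4|x|^2+O(|x|^3)$.

We remove small discs around the zeros and integrate \eqref{mono}. As the discs shrink, the integral of $-\Delta_M\log\rho$ tends to $4\pi k'$. The axis meets $M$ in a set of measure zero, so $\Phi>0$ almost everywhere. Together with \eqref{energy} and \eqref{W} this gives $4E(M)>4\pi k$. On the other hand, the energy of a geodesic sphere tends to $\pi$ as its radius tends to zero. We have proved

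\begin{theorem}\label{th-ly}
Let $\tau\le\tau_0$. Then every closed surface in $G_\tau$ satisfies $E(M)>\pi$, and $\inf E=\pi$. If the surface has a point of multiplicity $k$, then $E(M)>k\pi$.
\end{theorem}

\begin{corollary}
For $\tau\le\tau_0$ every closed surface in $G_\tau$ with $E\le2\pi$ is embedded.
\end{corollary}

\subsection{The group $\SL$: the case $\tau>\tau_0$}

Now we use the coordinates \eqref{horo}. Translations in $y$ and $t$ are isometries. Let $\Lambda=(2\pi\Z)^2$ act by such translations. We first construct a closed surface of negative energy in $G_\tau/\Lambda=\R\times T^2$.

\subsubsection{Minimal strips}

We call a surface $\{t+jy=\mathrm{const}\}$ a sheet of slope $j$. For a point $(r_0,y_0,t_0)$ of a sheet, the isometry $(r,y,t)\mapsto(r,2y_0-y,2t_0-t)$ preserves the sheet, fixes the point, and reverses the normal there. Hence sheets are minimal.

Put $v=je^r$. On a sheet of slope $j$ we have
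$$
d\mu=\sqrt{1+(v-2\tau)^2}\,dr\,dy,\qquad \nu^2=\frac{v^2}{4\tau b\,(1+(v-2\tau)^2)} .
$$
So $(H^2+a^2-b^2\nu^2)d\mu=F(v)\,dr\,dy$, where the function $F$ is continuous and does not depend on $j$. By \eqref{gold},
$$
F(2\tau)=a^2-\tau b<0 .
$$
A single sheet has $v$ close to $2\tau$ only on a short interval of $r$. We shall therefore change the slope as $r$ varies.

For positive integers $n<n'$ put
$$
r_{n-1}=\log\frac{2\tau}n,\qquad r_j=\log\frac{2\tau}{j+1/2}\quad(n\le j<n'),\qquad r_{n'}=\log\frac{2\tau}{n'} .
$$
For a large integer $k$ and each $j=n,\dots,n'$ we take the strips
\begin{equation}\label{strips}
\sin k(t+jy)=0,\qquad r_j\le r\le r_{j-1}.
\end{equation}
For each $j$ they give $2k$ annuli in $G_\tau/\Lambda$, on each of which $y$ runs over $\R/2\pi\Z$. On all of them $|v/2\tau-1|\le1/(2n-1)$. We fix $n$ so large that $F\le-c_0<0$ for such $v$. Then the total energy of the annuli is at most
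\begin{equation}\label{bulk}
-\pi kc_0\log(n'/n).
\end{equation}

\subsubsection{The ends of the stack}

Let $r_*$ be $r_{n-1}$ or $r_{n'}$, and let $j=n$ or $j=n'$ respectively, so that $je^{r_*}=2\tau$. We apply the isometry $(r,y,t)\mapsto(r-r_*,y,e^{r_*}t)$ and then put $s=t+2\tau y$. The free edges of the strips become the lines
$$
r=0,\qquad s\in h\Z,\qquad h=\frac{2\pi\tau}{jk}.
$$
We assume $k\ge2\pi\tau$. Then $h\le1$, and there is an odd integer $m$ with $1\le mh\le3$.

Fix a smooth U-shaped arc $s=\frac12\pm\gamma(r)$, $0\le r\le1$. Here $\gamma$ decreases from $\frac12$ to $0$, equals $\frac12$ near $r=0$, vanishes only at $r=1$, and has $\gamma'<0$ wherever $0<\gamma<\frac12$. On the free side of the plane $r=0$ we attach the cylinders
$$
s=2ih+mh\Bigl(\frac12\pm\gamma(|r|)\Bigr),\qquad y\in\R,\qquad i\in\Z .
$$
The $i$-th cylinder smoothly joins the edges $s=2ih$ and $s=(2i+m)h$. Since $m$ is odd, each edge is used exactly once. Two cylinders meet only where $m\gamma$ is a positive integer. There $0<\gamma<\frac12$, so all intersections are transversal double lines.

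The lattice $\Lambda$ shifts $s$ by the multiples of $2kh$. Hence the cylinders give $k$ annuli in the quotient. In the coordinates $(r,y,s)$ the metric depends only on $r$ and $\tau$, and $mh\in[1,3]$. So the energy of each of these annuli is at most a constant $C_1$ independent of $k$ and $n'$.

The two ends together add at most $2kC_1$ to \eqref{bulk}. We fix $n'$ so large that the sum is at most $-3k$.

\subsubsection{A periodic surface of negative energy}

The squared length of the form $dt+j\,dy$ in the metric \eqref{horo} equals
$$
e^{-2r}+(j-2\tau e^{-r})^2 .
$$
On the plane $P=\{r=r_j\}$, where $n\le j<n'$, we have $2\tau e^{-r}=j+\frac12$. So the linear forms $\ell=t+jy$ and $\ell'=t+(j+1)y$ have equal lengths there, and $\partial_r$ is the unit normal to $P$. Take for ${\bf g}_0$ the metric \eqref{horo} with the coefficients frozen at $r=r_j$. Then the strips \eqref{strips} on the two sides of $P$ lie in the model half-planes of a doubly periodic Scherk surface scaled by $\varepsilon=1/k$. This surface is $\Lambda$-invariant.

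Near each of these $n'-n$ planes we replace the strips by $\Sigma_{1/k,\eta}$. By Proposition \ref{glue}, for $k\ge k_0(\eta)$ the energy changes by at most $C_2k\eta$, where $C_2$ does not depend on $k$ and $\eta$. We fix a small $\eta<1/C_2$ and after that we fix $k$. The result is a closed immersed surface in $G_\tau/\Lambda$ of energy at most $-2k$.

Its self-intersections are finitely many double circles at the two ends. Near such a circle we change the coordinates $(r,s)$ so that the two arcs become the coordinate axes. The two branches of the surface become planes through the $y$-axis, and the metric remains independent of $y$. We freeze the metric on this axis and insert a singly periodic surface $\Sigma_{\varepsilon,\eta'}$, choosing $\varepsilon$ so that $2\pi$ is a period in $y$. By Proposition \ref{glue}, the energy changes by $O(\eta')$.

For small $\eta'$ we obtain a closed embedded surface $S\subset G_\tau/\Lambda$ with $E(S)<0$. It is two-sided, because $\R\times T^2$ embeds in $\R^3$. It is glued from annuli and from quotients of the Scherk pieces. Each of the latter is connected and has at least four boundary circles, so $\chi(S)<0$. The preimage $\widetilde S\subset G_\tau$ of $S$ is connected, since the Scherk pieces are connected and consecutive doubly periodic pieces are joined by strips.

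\subsubsection{Closed surfaces}

Fix $\varepsilon>0$ such that the normal exponential map embeds $S\times[-\varepsilon,\varepsilon]$ and the parallel surfaces $S_{\pm\varepsilon}$ have negative energy. We call the parts of $\widetilde S$ over the fundamental squares of $\Lambda$ cells.

Take a smooth compactly supported function $\varphi\ge0$ on $\widetilde S$ whose $\Lambda$-translates sum to $1$. Let $\varphi_l$ be the sum of its translates over an $l\times l$ block of $\Lambda$. Then $\varphi_l=1$ on a square block of $l^2-O(l)$ cells, and $\varphi_l=0$ outside $O(l)$ further cells. Up to translations, only finitely many functions occur as restrictions of the $\varphi_l$ to a fixed bounded neighborhood of a cell. Let $\varphi_*\in(0,1)$ be a common regular value of these functions.

Since $\widetilde S$ is connected and periodic, points of the same cell or of adjacent cells are joined in $\widetilde S$ by paths of bounded length. Hence one component $\Omega_l$ of $\{\varphi_l\ge\varphi_*\}$ contains $l^2-O(l)$ cells. Put
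$$
M_l=\Bigl\{\exp_x(\xi N):\ x\in\Omega_l,\ \ \xi^2=\varepsilon^2\,\frac{\varphi_l(x)-\varphi_*}{1-\varphi_*}\Bigr\}.
$$
This is a smooth closed connected embedded surface, the double of $\Omega_l$. Over $l^2-O(l)$ cells it coincides with the lifts of $S_{\pm\varepsilon}$. Over each of the other $O(l)$ cells its area and curvature are uniformly bounded. By \eqref{energy} and the Gauss--Bonnet formula, its energy and its genus $g_l$ are
$$
E(M_l)=\bigl(E(S_\varepsilon)+E(S_{-\varepsilon})\bigr)l^2+O(l),\qquad g_l=|\chi(S)|\,l^2+O(l).
$$

Given a large $g$, take the largest $l$ with $g_l\le g$. Then $g-g_l=O(l)$. A handle can be added to any surface at a cost bounded by an absolute constant. To do so, choose coordinates in which the surface is a plane and the metric is Euclidean at the origin. Then replace a small disc by a homothetic copy of a fixed punctured torus which is planar near its boundary. As the scale tends to zero, the change of $E$ tends to the Euclidean value of $\frac14\int H^2d\mu$ on this torus. Adding $g-g_l$ handles to $M_l$, we arrive at

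\begin{theorem}\label{th-neg}
Let $\tau>\tau_0$. There is $c=c(\tau)>0$ such that for every sufficiently large $g$ the space $G_\tau$ contains a closed embedded surface of genus $g$ with $E\le-cg$.
\end{theorem}

\begin{corollary}
The infimum of the energy over all closed surfaces in $G_\tau$ equals $\pi$ if $4\tau^2\le(\sqrt5-1)/2$, and equals $-\infty$ otherwise.
\end{corollary}

\subsection{The group $\SL$: surfaces of a given genus}

Where $\nu\ne\pm1$, let $A_{ij}$ be the entries of $A$ in the frame $T/|T|$, $JT/|T|$. Put
$$
q=\tau-A_{12},\qquad \beta=2b(1-\nu^2)-2\tau .
$$
By \eqref{conn}, left translation identifies the differential of the Gauss map $(n_1,n_2,n_3):M\to S^2$ with the operator
$$
X\mapsto\nabla_XN-L(X)\times N=-AX-\tau JX+2b\langle X,T\rangle JT .
$$
Hence the Jacobian of this map equals $A_{11}A_{22}-q^2-\beta q$. The pullback of $TS^2$ is $TM$, so the degree of the map is $1-g$, where $g$ is the genus. Thus for a bounded piecewise continuous even function $w$ we have
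\begin{equation}\label{id1}
\int_Mw(\nu)\bigl(A_{11}A_{22}-q^2-\beta q\bigr)d\mu=4\pi(1-g)\,\overline w,\qquad \overline w=\int_0^1w(\nu)\,d\nu .
\end{equation}

By \eqref{struct}, $d\nu(JT)=(1-\nu^2)q$. Let $f$ be an odd, continuous, piecewise smooth function on $[-1,1]$. We integrate the divergence of the Lipschitz field $f(\nu)JT$ and use \eqref{div}:
\begin{equation}\label{id2}
\int_M\bigl((1-\nu^2)f'(\nu)\,q-2\tau\nu f(\nu)\bigr)d\mu=0 .
\end{equation}
The values assigned to $f'$ at the corners do not matter, because $q=0$ almost everywhere on each level set of $\nu$.

\begin{proposition}\label{cert}
Let $0<w\le1$ on $(-1,1)$. Put $R=(1-\nu^2)f'$ and
$$
\Theta(\nu)=a^2-b^2\nu^2+2\tau\nu f-\frac{(R-w\beta)^2}{4w}.
$$
Then every closed surface of genus $g$ satisfies
$$
E(M)\ge\pi(1-g)\,\overline w+\frac14\int_M\Theta(\nu)\,d\mu .
$$
\end{proposition}

{\sc Proof.} Subtracting \eqref{id1} and \eqref{id2} from $4E(M)$, we see that $4E(M)-4\pi(1-g)\overline w$ is the integral of
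$$
(H^2-wA_{11}A_{22})+wq^2-(R-w\beta)q+a^2-b^2\nu^2+2\tau\nu f .
$$
The first bracket is nonnegative, since $H^2\ge\max(0,A_{11}A_{22})$. The minimum of the other terms with respect to $q$ is $\Theta$. The proposition is proved.

\medskip

The simplest choice $w=1$, $f=b\nu$ gives
\begin{equation}\label{simple}
\Theta=b(1-\nu^2)\Bigl(a-\frac b4(1-\nu^2)\Bigr).
\end{equation}
If $\tau^2\le\frac34$, then $4a\ge b$, and $\Theta>0$ for $0<|\nu|<1$. The set $\{0<|\nu|<1\}$ has positive area. Indeed, $\{\nu=\pm1\}$ has measure zero, and $\nu\not\equiv0$ because a closed surface cannot contain an orbit of $e_3$. So in this case $E(M)>\pi(1-g)$.

For $\tau=1$ the function \eqref{simple} changes sign, and a finer choice is needed.

\begin{proposition}\label{choice}
For $\tau=1$ there are $f$ and $w$ as above such that $\inf\Theta>0$, the function $w$ does not increase on $[0,1]$, and $\overline w=\vartheta=0.698\ldots$
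\end{proposition}

{\sc Proof.} All terminating decimal fractions below are exact. It suffices to consider $\nu\ge0$. Put $s=\nu^2$, so that $\beta=(1-5s)/2$. Let $\nu_0=\sqrt{3/8}$ and $C=1.6425\,\nu_0$. Note that $C>1.005$. We define
$$
\begin{array}{lll}
f=\nu+\dfrac{\nu^3}{80}-\dfrac{4\nu^7}5,\quad & w=1 & \text{for }0\le\nu\le\nu_0,\\[3mm]
f=C-\dfrac{0.255}\nu, & w=-\dfrac R\beta=\dfrac{0.51\,(1-s)}{s(5s-1)}\quad & \text{for }\nu_0<\nu\le1 .
\end{array}
$$
Both formulas give $f(\nu_0)=0.9625\,\nu_0$. On the second interval $w$ decreases from $34/35$ to $0$. Integration gives
$$
\vartheta=\nu_0+0.51\left(1-\frac1{\nu_0}+\frac2{\sqrt5}\log\frac{(\sqrt5-1)(\sqrt5\,\nu_0+1)}{(\sqrt5+1)(\sqrt5\,\nu_0-1)}\right)=0.698\ldots
$$

On the first interval put $Q=11.2s^2-0.075$, so that $f'=1-sQ/2$. Then
\begin{align*}
16\Theta&=1+7s+0.4s^2-25.6s^4-\bigl(1+3s-s(1-s)Q\bigr)^2\\
&=s\bigl(0.85-8.9s+22.85s^2+19.2s^3-67.2s^4-s(1-s)^2Q^2\bigr).
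\end{align*}
We use the bound $s(1-s)^2\le4/27<0.15$ and put $x=s-0.2\in[-0.2,\,0.175]$. For $s>0$ this gives
\begin{align*}
16\Theta/s&\ge0.849-8.9s+23.1s^2+19.2s^3-86.1s^4\\
&=0.00884-0.1112x+x^2\,(13.956-49.68x-86.1x^2).
\end{align*}
The last bracket is concave and exceeds $2$ at both ends of the interval. Hence $16\Theta/s\ge0.00884-0.1112x+2x^2>0.007$.

On the second interval $(R-w\beta)^2/4w=-R\beta$, and
$$
\Theta=2(C-1.005)\nu+\frac{1-\nu}{400\nu^2}\bigl(370\nu^3-434\nu^2+51\nu+51\bigr).
$$
In terms of $x=\nu-0.7\ge-0.1$ the cubic equals
$$
0.95-12.7x+343x^2+370x^3\ge0.95-12.7x+306x^2>0 .
$$

Thus $\Theta\ge0$, and $\Theta$ is bounded away from zero outside any neighborhood of $\nu=0$. Finally we replace $f$ by $(1-\varepsilon)f$ and keep $w$. This adds to $\Theta$ the quantity
$$
\varepsilon\Bigl(\frac{R(R-w\beta)}{2w}-2\nu f\Bigr)-\varepsilon^2\frac{R^2}{4w}.
$$
Both coefficients are bounded, and the first one is continuous near $\nu=0$ and equals $\frac14$ at $\nu=0$. So $\inf\Theta>0$ for small $\varepsilon>0$. The proposition is proved.

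\medskip

The same $w$ serves for all $\tau<1$. To see this, multiply all lengths by $\tau$. The energy does not change, and Proposition \ref{cert} holds with $(\tau,a,b)$ replaced by $(1,\frac14+\xi,\frac54+\xi)$, where $\xi=\frac14(\tau^{-2}-1)>0$. Compared with the case $\xi=0$, the function $\beta$ increases by $2\xi(1-\nu^2)$. The function $a^2-b^2\nu^2=a^2(1-\nu^2)-(1+2a)\nu^2$ decreases by at most $2\xi\nu^2$.

We add $2\xi\int_0^\nu w$ to the function $f$ of Proposition \ref{choice}. Then $R-w\beta$ is the same as for $\xi=0$. Since $w$ does not increase on $[0,1]$, the term $2\nu f$ increases by at least $4\vartheta\xi\nu^2\ge2\xi\nu^2$. Hence $\Theta$ does not decrease.

We collect these facts in

\begin{theorem}\label{th-genus}
Let $\tau\le1$. There is $c'=c'(\tau)>0$ such that every closed surface of genus $g$ in $G_\tau$ satisfies
$$
E(M)\ge\vartheta\pi(1-g)+c'\Area(M),\qquad\vartheta=0.698\ldots
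$$
If $\tau\le\sqrt3/2$, then also $E(M)>\pi(1-g)$. In this case the infimum of $E$ over spheres equals $\pi$ and is not attained.
\end{theorem}

\begin{corollary}
Let $\tau_0<\tau\le1$; for instance, let $\SL$ carry the metric of \cite{BT1}. Then the energy is positive on spheres and tori. Its infimum $E_g$ over surfaces of genus $g$ is finite, and for all large $g$
$$
-\vartheta\pi(g-1)\le E_g\le-cg .
$$
\end{corollary}

{\sc Remark 1.} We do not know whether $E>\pi$ for all spheres when $\sqrt3/2<\tau\le1$. For spheres of revolution this follows from \cite{BV}, since the functional considered there equals $4E-ab\int(1-\nu^2)d\mu$.

\subsection{The group $\sol$}

The group $\sol$ is $\R^3$ with the metric $e^{2z}dx^2+e^{-2z}dy^2+dz^2$ and the left invariant frame $e_1=e^{-z}\partial_x$, $e_2=e^z\partial_y$, $e_3=\partial_z$. Shifts in $x$ and $y$ are left translations. The potentials were found in \cite{BT1}, and the sign in $U$ was corrected in \cite[Theorem 1]{T2}:
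$$
U=\frac{He^\alpha}2-\frac12\bar\psi_2^2\frac{\bar\psi_1}{\psi_1},\qquad
V=\frac{He^\alpha}2+\frac12\bar\psi_1^2\frac{\bar\psi_2}{\psi_2}.
$$
The energy is defined by integration over the set where $\psi_1\psi_2\ne0$. Put $\zeta=(n_1+in_2)^2/(1-\nu^2)$, so that $|\zeta|=1$. By \eqref{normal},
$$
U=\frac{e^\alpha}2\Bigl(H+\frac{1+\nu}2\zeta\Bigr),\qquad V=\frac{e^\alpha}2\Bigl(H-\frac{1-\nu}2\zeta\Bigr),
$$
and therefore
\begin{equation}\label{sol}
E(M)=\frac14\int_{\{\nu\ne\pm1\}}\Bigl(H^2+H\nu\zeta-\frac{1-\nu^2}4\zeta^2\Bigr)d\mu .
\end{equation}
We use this formula also for pieces of surfaces. Pieces of the planes $z=\mathrm{const}$ have zero energy.

\begin{proposition}\label{bump}
There is $r_0>0$ such that every complex number of modulus at most $r_0$ is the energy of a graph $z=u(x,y)$, where $u$ is smooth, $|u|<1$, and $u$ is supported in the unit disc.
\end{proposition}

{\sc Proof.} Let $u$ be supported in the unit disc. The upward normal of the graph $z=\varepsilon u$ is proportional to $-\varepsilon e^{-\varepsilon u}u_xe_1-\varepsilon e^{\varepsilon u}u_ye_2+e_3$. So for $\varepsilon>0$ the domain of integration in \eqref{sol} is $\{\nabla u\ne0\}$, and uniformly on it
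$$
\nu=1+O(\varepsilon^2),\qquad\zeta=\phi(\nabla u)+O(\varepsilon),\qquad\phi(p)=\frac{(p_1+ip_2)^2}{|p|^2}.
$$
The plane $z=0$ is flat and minimal, with $|A|^2=2$ and $\mathrm{Ric}(e_3,e_3)=-2$. Its Jacobi operator is therefore the Euclidean Laplacian, and $H=\frac\varepsilon2\Delta u+O(\varepsilon^2)$. Hence the energy of the graph is
$$
\frac\varepsilon8I(u)+O(\varepsilon^2),\qquad I(u)=\int_{\{\nabla u\ne0\}}\phi(\nabla u)\,\Delta u\,dx\,dy .
$$

For variations supported in $\{\nabla u\ne0\}$ the variational derivative of $I$ equals
$$
\sum_{i,j}\phi_{p_ip_j}\Bigl(\sum_ku_{ik}u_{jk}-u_{ij}\Delta u\Bigr)
=-\det(u_{ij})\,(\Delta\phi)(\nabla u)=\frac{4\det(u_{ij})\,\phi(\nabla u)}{|\nabla u|^2}.
$$
It is nonzero wherever $\det(u_{ij})\ne0$. So $I$ does not vanish identically, and we fix $u$ with $I(u)\ne0$.

Let $u_\theta$ be obtained from $u$ by the Euclidean rotation through the angle $\theta$. Then $I(u_\theta)=e^{2i\theta}I(u)$. To the point $\varepsilon e^{i\theta}$ we assign the energy of the graph $z=\varepsilon u_\theta$. This map of a disc $\{\varepsilon\le\varepsilon_0\}$ into $\C$ is continuous, as one sees by rotating the variables of integration and using dominated convergence. It equals $\frac\varepsilon8e^{2i\theta}I(u)+O(\varepsilon^2)$. For small $\varepsilon_0$ the image of the boundary circle winds twice around zero. Hence the image of the disc contains a neighborhood of zero. The proposition is proved.

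\medskip

Let $M$ be any closed surface in $\sol$. By a left translation we move it into $\{z>2\}$. For large $l$ consider the sphere formed by the two discs $x^2+y^2\le l^2$ in the planes $z=0$ and $z=-2$, and by a rim which is obtained by the Euclidean rotation of a U-shaped arc of fixed shape. In the slab $-2\le z\le0$ the metric is uniformly equivalent to the Euclidean one and has bounded derivatives. So the rim has bounded mean curvature and area $O(l)$.

We join a lowest point of $M$ to the upper disc by a thin tube which does not depend on $l$. The sphere bounds a ball disjoint from $M$. Hence the resulting surface $M_l$ is regularly homotopic to $M$, and it is embedded and isotopic to $M$ if $M$ is embedded. By \eqref{sol}, $|E(M_l)|=O(l)$.

Away from the tube the upper disc contains $k_l\ge l^2/4$ disjoint unit discs. Given $E_0\in\C$, take $l$ so large that $|E_0-E(M_l)|\le k_lr_0$. By Proposition \ref{bump}, we may replace each unit disc by a graph of energy $(E_0-E(M_l))/k_l$. This changes neither the regular homotopy class nor the isotopy class, and the new surface has energy $E_0$. We obtain

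\begin{theorem}\label{th-sol}
For every closed surface $M$ in $\sol$ and every $E_0\in\C$ there is a surface $M'$, regularly homotopic to $M$, with $E(M')=E_0$. If $M$ is embedded, then $M'$ can be chosen embedded and isotopic to $M$.
\end{theorem}

\begin{corollary}
The energy of surfaces in $\sol$ is not real-valued. Its real and imaginary parts are unbounded from above and from below already on embedded spheres.
\end{corollary}

{\sc Remark 2.} With the sign of $U$ printed in \cite{BT1}, the integrand in \eqref{sol} would be $H^2-H\zeta+\frac14(1-\nu^2)\zeta^2$. The same proof applies to it, so Theorem \ref{th-sol} does not depend on the correction.

\begin{thebibliography}{99}

\bibitem{B}
Berdinsky, D.A.: On some generalization of the Willmore functional for surfaces in $\SL$. Siberian Electronic Math. Reports {\bf 7} (2010), 140--149.

\bibitem{BT1}
Berdinsky, D.A., Taimanov, I.A.: Surfaces in three-dimensional Lie groups. Siberian Math. J. {\bf 46} (2005), 1005--1019; arXiv:math/0503707.

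\bibitem{BT2}
Berdinsky, D.A., Taimanov, I.A.: Surfaces of revolution in the Heisenberg group and the spectral generalization of the Willmore functional. Siberian Math. J. {\bf 48} (2007), 395--407.

\bibitem{BV}
Berdinsky, D., Vyatkin, Y.: Willmore-like functionals for surfaces in 3-dimensional Thurston geometries. arXiv:1410.8669.

\bibitem{Chai}
Chai, X.: Willmore type inequality using monotonicity formulas. arXiv:1811.05617.

\bibitem{Daniel}
Daniel, B.: Isometric immersions into 3-dimensional homogeneous manifolds. Comment. Math. Helv. {\bf 82} (2007), 87--131.

\bibitem{KL}
Kamien, R.D., Lubensky, T.C.: Minimal surfaces, screw dislocations and twist grain boundaries. Phys. Rev. Lett. {\bf 82} (1999), 2892--2895; arXiv:cond-mat/9808306.

\bibitem{Kapouleas}
Kapouleas, N.: Complete embedded minimal surfaces of finite total curvature. J. Differential Geom. {\bf 47} (1997), 95--169.

\bibitem{Karcher}
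Karcher, H.: Embedded minimal surfaces derived from Scherk's examples. Manuscripta Math. {\bf 62} (1988), 83--114.

\bibitem{LY}
Li, P., Yau, S.-T.: A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces. Invent. Math. {\bf 69} (1982), 269--291.

\bibitem{Scharrer}
Scharrer, C.: Some geometric inequalities for varifolds on Riemannian manifolds based on monotonicity identities. arXiv:2105.13211.

\bibitem{Simon}
Simon, L.: Existence of surfaces minimizing the Willmore functional. Comm. Anal. Geom. {\bf 1} (1993), 281--326.

\bibitem{T1}
Taimanov, I.A.: Two-dimensional Dirac operator and surface theory. Russian Math. Surveys {\bf 61} (2006), 79--159; arXiv:math/0512543.

\bibitem{T2}
Taimanov, I.A.: Surfaces in three-dimensional Lie groups in terms of spinors. arXiv:0712.4139.

\end{thebibliography}

\end{document}
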